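\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Signaling with Multisided Private Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuous-time games in which privately informed players watch one another through private Brownian signals. Payoffs need not be quadratic, priors need not be Gaussian, and the hierarchy of beliefs need not close at any order. We prove two theorems. First, with bounded, strongly monotone payoffs and signal drifts affine in actions, there is exactly one Nash equilibrium whenever monitoring precision times the players' effective horizon is below a constant. The constant does not depend on the prior or on who observes what, and the game may last forever. Second, with conditionally independent private signals and arbitrary continuous payoffs, an equilibrium exists for every finite horizon, precision and degree of patience, once players may divide each instant among several actions. Such time-sharing describes the limits of frequent-action equilibria, and it cannot be omitted from that description. It is not used where the first theorem applies.
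\end{abstract}

\section{Introduction}

People who signal seldom see how their signals are received, and they are often an audience themselves. A manager forms a private impression of her staff while the staff forms a private impression of her. A firm infers a rival's costs from its own sales, which the rival cannot see. No history is public in these situations, so each player must forecast the other's forecasts without end.

Cisternas and Kolb (2020) show how to stop this regress when private monitoring is one-sided. In their linear-quadratic-Gaussian game, the receiver privately observes the sender and the sender obtains public feedback. The sender's second-order belief then closes the state space, and a linear Markov equilibrium exists for horizons of the order of the inverse prior variance. They note that beliefs of higher order become relevant if both players have private signals. This raises three questions. Does an equilibrium exist when no finite list of beliefs is available and nothing is linear? Is it the only equilibrium, or merely the one selected by a guess about functional forms? And what can be said when players are patient and signals are precise?

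In this paper we address these questions for any number of players, without using belief states.

\paragraph{Equilibrium construction and signaling.} Let $\beta^2$ bound the precision with which signals reveal actions. Let $\tau$ be the effective horizon: the smaller of the length of the game and the inverse discount rate of the most patient player. Theorem~\ref{thm:unique} shows that there is exactly one Nash equilibrium if $\beta^2\tau$ is below a constant determined by the number of players and by bounds on payoffs and actions. Uniqueness is among all strategies, including mixed and correlated ones. The information structure is arbitrary. Types may be correlated and may change over time, and each signal may be seen by any group of players. The order of the bound is sharp (Proposition~\ref{prop:sharp}).

The equilibrium is built by iteration. A conjecture about play determines how players read their signals and how much they gain by distorting the signals of others. Given these, they face static Bayesian games, whose solution is a new conjecture. The difficulty is that two similar conjectures can produce very different beliefs after unlikely private histories. We therefore never compare beliefs history by history. We compare two conjectures under the equal mixture of the outcome distributions they induce. One bounded martingale then records their whole disagreement, at every order of belief.

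\paragraph{Application.} Section~\ref{sec:app} treats the leadership game of Cisternas and Kolb with private signals on both sides, a forward-looking follower, and an arbitrary prior with bounded support.

\paragraph{Existence at all horizons and technical contribution.} When players are patient, the obstacle to existence is a lack of compactness. A sender can alternate rapidly between two ways of signaling, and a receiver who knows the schedule can decode both. In the limit one signal acts like several, which the usual continuous-time model cannot express. We let players divide each instant among tasks, each with its own share of the noise. Theorem~\ref{thm:exist} shows that this \emph{time-sharing} game always has an exact equilibrium when monitoring is private and conditionally independent. It needs no concavity and no restriction on horizon, precision or patience. It also shows that every sequence of equilibria of the discrete-time games has such an equilibrium as a limit point. The proof uses a regularity lemma from graph theory to split each strategy into a part that others can decode and a part that they cannot.

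\paragraph{Related literature.} Foster and Viswanathan (1996), Bonatti, Cisternas and Toikka (2017), and Cisternas and Kolb (2020) use a public signal to obtain finitely many belief states in Gaussian models. Babichenko (2026) removes the public signal. He describes linear equilibria of linear-quadratic-Gaussian games as fixed points in impulse responses, which addresses the regress of Townsend (1983) with strategic players. His ``information wedge'' is the linear counterpart of the signaling term in \eqref{eq:G} below. We know of no earlier theorem giving uniqueness among all strategies, or exact existence at all horizons, for nonlinear continuous-time games in which actions directly drive private signals on several sides. Our boundedness assumptions exclude the unbounded Gaussian specification itself, so our results do not contain those just cited.

We measure incentives by the sensitivity of continuation values to signals, as Sannikov (2007) does under public monitoring. Sugaya and Wolitzky (2023) bound equilibrium incentives in repeated games by the ratio of monitoring precision to discounting, which is the quantity in Theorem~\ref{thm:unique}. Our static step is the variational inequality of Rosen (1965) and Ui (2016). The change of measure comes from Witsenhausen (1988). It is used for continuous-time teams by Charalambous and Ahmed (2013), who derive a maximum principle, and by Pradhan and Y\"uksel (2023), who study existence and discrete-time approximation. Our estimates on continuation values are of the kind used for backward equations by Tevzadze (2008) and Delbaen and Tang (2010).

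Theorem~\ref{thm:exist} follows Harris, Reny and Robson (1995) and Manelli (1996) in restoring closure of the equilibrium set by enlarging the game. Representing rapidly oscillating controls with space-time noise is an idea of El Karoui and M\'el\'eard (1990). Our compactness argument adapts Frieze and Kannan (1999) and Lov\'asz and Szegedy (2007) to strategies that must respect the flow of information.

\section{Application: Coordinated Adaptation}\label{sec:app}

A leader knows a state $\theta$, drawn from any distribution on $[-1,1]$. She chooses $a_t\in[-1,1]$ and a follower chooses $\hat a_t\in[-1,1]$. Their flow payoffs are
\[
-(a_t-\theta)^2-(a_t-\hat a_t)^2\qquad\text{and}\qquad-(a_t-\hat a_t)^2,
\]
discounted at rates $r$ and $\hat r$ over $[0,T]$. There are two signals with independent noise,
\[
dY_t=a_t\,dt+\sigma_Y\,dZ^Y_t,\qquad dX_t=\hat a_t\,dt+\sigma_X\,dZ^X_t .
\]
Only the follower sees $Y$ and only the leader sees $X$. In Cisternas and Kolb (2020), $X$ is public, the follower is myopic, and $\theta$ is Gaussian.

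Write $\E_t$ and $\hat\E_t$ for the players' expectations. Let $\zeta_t$ be the sensitivity of the leader's continuation payoff to $dY_t$, and $\hat\zeta_t$ that of the follower's to $dX_t$. Truncated to $[-1,1]$, the first-order conditions read
\[
a_t=\tfrac12\big(\theta+\E_t[\hat a_t]\big)+\tfrac14\E_t[\zeta_t],\qquad
\hat a_t=\hat\E_t[a_t]+\tfrac12\hat\E_t[\hat\zeta_t].
\]
Substituting one into the other produces $\E_t\hat\E_t\E_t\cdots$, and there is no public belief at which to stop. The expectations and the sensitivities also depend on the strategies being solved for.

\begin{proposition}\label{prop:app}
(i) There is an absolute constant $\kappa_0>0$ such that, for every prior, the game has exactly one Nash equilibrium if
\[
\min\{T,\max(1/r,1/\hat r)\}\le\kappa_0\min\{\sigma_X^2,\sigma_Y^2\}.
\]
The same is true if $X$ is public. (ii) With $X$ private, an equilibrium with time-sharing exists for all finite $T$, $r$, $\hat r$ and all $\sigma_X,\sigma_Y>0$.
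\end{proposition}

The Jacobian of the two marginal payoffs is symmetric with eigenvalues $-3\pm\sqrt5$. So Assumption~\ref{ass} below holds once payoffs are doubled, and the proposition is a special case of Theorems~\ref{thm:unique} and~\ref{thm:exist}.

\section{General Model}\label{sec:model}

\paragraph{Players, actions and payoffs.} Players $i=1,\dots,N$ interact up to a time $T\in(0,\infty]$. Player $i$ discounts at rate $r_i\in[0,\infty]$, where $r_i=\infty$ means that she is myopic. If $T=\infty$, all $r_i$ are positive. The \emph{effective horizon} is
\[
\tau:=\max_i\min\{T,1/r_i\}.
\]
Uncertainty is described by a filtered probability space $(\Omega,(\F_t),Q)$ satisfying the usual conditions. Player $i$ chooses actions in a nonempty closed convex subset $A_i$ of a separable Hilbert space; the reader may think of an interval. Let $A=\prod_iA_i$. The flow payoff $u_i(t,\omega,a)$ is progressively measurable, and we suppress $\omega$.

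\begin{assumption}\label{ass}
There is $K\ge1$ such that, at every $(t,\omega)$: (i) $A$ has diameter at most $K$, and each $u_i$ is bounded by $K$ and $K$-Lipschitz in $a$; (ii) $u_i$ has a gradient $g_i$ in $a_i$ that is continuous in $a$, with $|g_i|\le K$; (iii) $g=(g_1,\dots,g_N)$ satisfies
\[
(g(t,a)-g(t,a'))\cdot(a-a')\le-|a-a'|^2\quad\text{for all }a,a'\in A.
\]
\end{assumption}

Part (iii) is strong monotonicity. Each player's payoff may be rescaled to achieve it.\footnote{For two players with quadratic payoffs, strictly concave in own actions, let $u$ and $\hat u$ be the slopes of the static best replies. A rescaling works if $(u+w\hat u)^2<4w$ for some $w>0$. Such a $w$ exists whenever $u\hat u<1$, which Cisternas and Kolb (2020) assume.}

\paragraph{Information.} The signals form a finite or countable vector $Y$. Under the reference measure $Q$, its coordinates are independent $(\F_t)$-Brownian motions. Actions give $Y$ the drift
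\[
b_t(a)=b_t^0+B_ta=b^0_t+\textstyle\sum_iB_{it}a_i ,
\]
where $b^0$ and $B$ are progressively measurable, $b^0$ is bounded, and $B_t$ has operator norm at most $\beta$.

Player $i$'s information is an arbitrary subfiltration $(\F^i_t)$ of $(\F_t)$. For example, $\F_0$ may contain the types, or the entire path of an exogenous state, while $\F^i_t$ is generated by what $i$ has learned of these and by some coordinates of $Y$. A coordinate that nobody observes is a hidden controlled state.

\paragraph{Strategies and equilibrium concept.} A strategy of player $i$ is an $A_i$-valued $(\F^i_t)$-progressive process. Strategies that agree $dt\otimes Q$-almost everywhere are identified. A profile $a$ induces the measure $P^a$ whose density on $\F_t$ is
\[
L^a_t=\exp\Big(\int_0^tb_s(a_s)\cdot dY_s-\tfrac12\int_0^t|b_s(a_s)|^2ds\Big).
\]
Under $P^a$, the process $Z^a=Y-\int b(a)\,dt$ is a Brownian motion. If $T=\infty$, expectations of time integrals are computed date by date. For $r_i<\infty$ put $J_i(a)=\E^a\int_0^Te^{-r_it}u_i(t,a_t)\,dt$.

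\begin{definition}
A profile $a$ is a Nash equilibrium if, for each player $i$ and each of her strategies $h$: (i) $J_i(h,a_{-i})\le J_i(a)$ if $r_i<\infty$; (ii) $\E^a[u_i(t,h_t,a_{-i,t})-u_i(t,a_t)]\le0$ for almost every $t$ if $r_i=\infty$.
\end{definition}

All the measures $P^a$ are equivalent on each $\F_t$, so no player can detect another's deviation for sure.

\section{Equilibrium Analysis: Uniqueness}\label{sec:unique}

We measure time in units of $\tau$.\footnote{If all players are myopic, use any positive number in place of $\tau$. Theorem~\ref{thm:unique} then imposes no restriction.} Rescaling $Y$ accordingly turns $\beta$ into
\[
\eps:=\beta\sqrt\tau ,
\]
and either $T\le1$ or every $r_i\ge1$. In the lemmas we assume $\eps\le1$. The letter $C$ denotes constants that depend only on $N$ and $K$. For a process $\xi$, let $\|\xi\|_a^2=\E^a\int_0^Te^{-t}|\xi_t|^2dt$.

\subsection{Incentives}

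For a forward-looking player $i$, define
\[
V^{i,a}_t=\E^a\Big[\int_t^Te^{-r_i(s-t)}u_i(s,a_s)\,ds\,\Big|\,\F_t\Big],\qquad d[V^{i,a},Y]_t=\zeta^{i,a}_t\,dt .
\]
This is her continuation value as computed by an observer who sees everything, and $\zeta^{i,a}$ is its sensitivity to the signals. For a myopic player put $\zeta^{i,a}=0$. The marginal return to her action is
\begin{equation}\label{eq:G}
G^{i,a}_t=g_i(t,a_t)+B_{it}^\top\zeta^{i,a}_t .
\end{equation}
The second term contains every motive for signaling, signal-jamming and experimentation.

\begin{lemma}[First-order condition]\label{lem:foc}
In any Nash equilibrium $a$, for each player $i$ and each of her strategies $h$,
\begin{equation}\label{eq:foc}
\E^a\big[G^{i,a}_t\cdot(h_t-a_{it})\big]\le0\quad\text{for almost every }t.
\end{equation}
\end{lemma}

Given a conjecture $a$, let $\Psi(a)$ be the profile $\hat a$ such that
\begin{equation}\label{eq:psi}
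\E^a\int_0^Te^{-t}\sum_i\big(g_i(t,\hat a_t)+B_{it}^\top\zeta_t^{i,a}\big)\cdot(h_{it}-\hat a_{it})\,dt\le0\quad\text{for all profiles }h.
\end{equation}
Thus $\hat a$ solves the static Bayesian games in which beliefs and dynamic incentives are those generated by $a$. A continuous, strongly monotone operator on a nonempty closed convex subset of a Hilbert space has exactly one solution to its variational inequality (Browder, 1965). Since $\|\zeta^{i,a}\|_a<\infty$ by Lemma~\ref{lem:energy} in the appendix, $\Psi$ is well defined. Varying one player's strategy on an arbitrary set of dates shows that $\Psi(a)=a$ if and only if \eqref{eq:foc} holds.

\subsection{Comparing Two Conjectures}

Fix profiles $a$ and $a'$. Let $\bar\E$ denote expectation under $\frac12(P^a+P^{a'})$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the corresponding norm and inner product with weight $e^{-t}$. Define
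\[
\ell_t=\frac{L^a_t-L^{a'}_t}{L^a_t+L^{a'}_t},\qquad w^i_t=1+|\zeta^{i,a}_t|+|\zeta_t^{i,a'}| .
\]
For $\F_t$-measurable $\xi$,
\begin{equation}\label{eq:mix}
\E^a[\xi]=\bar\E[(1+\ell_t)\xi],\qquad\E^{a'}[\xi]=\bar\E[(1-\ell_t)\xi].
\end{equation}
Every belief of every order is computed from one of these two measures, so $\ell$ carries the entire difference between the two hierarchies.

\begin{lemma}[Stability]\label{lem:stab}
For every player $i$:
\begin{enumerate}
\item[(i)] $\|\ell w^i\|\le C\eps\|a-a'\|$;
\item[(ii)] $\|\zeta^{i,a}-\zeta^{i,a'}\|\le C\|a-a'\|$;
\item[(iii)] $\|a-a'\|^2\le2\min\{\|a-a'\|_a^2,\|a-a'\|_{a'}^2\}$ if $\eps$ is below a threshold that depends only on $N$ and $K$.
\end{enumerate}
\end{lemma}

Part (i) controls the effect of the past on beliefs, and part (ii) the effect of the future on incentives. Neither mentions the players' filtrations. This is why the next result is uniform over information structures.

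\subsection{Existence and Uniqueness}

\begin{theorem}[Uniqueness]\label{thm:unique}
Under Assumption~\ref{ass}, there are constants $\kappa>0$ and $C_1$, depending only on $N$ and $K$ and with $C_1\sqrt\kappa\le1/2$, such that the following holds whenever $\beta^2\tau\le\kappa$.
\begin{enumerate}
\item[(i)] The game has exactly one Nash equilibrium $a^*$. It is the only solution of \eqref{eq:foc}.
\item[(ii)] For every initial conjecture $a$ and every $k$, $\ \|\Psi^k(a)-a^*\|_{a^*}\le K(C_1\beta\sqrt\tau)^k$.
\item[(iii)] The profile $a^*$ remains the only equilibrium if players receive randomization devices that are independent of the game, however these are correlated across players.
\end{enumerate}
\end{theorem}

The theorem does not limit how much is eventually learned, since $T$ may be infinite. By part (ii), $k$ rounds of reasoning about others' past and future play determine behavior up to an error that is exponentially small in $k$. A restriction on $\beta^2\tau$ cannot be avoided.

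\begin{proposition}[Sharpness]\label{prop:sharp}
A sender observes only a fair sign $\theta=\pm1$. A receiver observes only $dY_t=\beta a_t\,dt+dZ_t$. Actions lie in $[-1,1]$, and both players have the undiscounted flow payoff $-a_t^2-(\hat a_t-\theta)^2$. Assumption~\ref{ass} holds with an absolute constant $K$, and if $\beta^2T\ge6$ there are two equilibria with different payoffs.
\end{proposition}

\section{Existence at All Horizons}\label{sec:exist}

We now drop Assumption~\ref{ass} and the bound on $\beta^2\tau$, and consider games in which all monitoring is private.

\paragraph{Primitives.} The horizon $T$ and the rates $r_i\ge0$ are finite. Player $i$ has a compact metric type space $\Theta_i$ and a compact metric action space $A_i$. The prior has a continuous density $f$ with respect to a product of probabilities $\pi_i$.\footnote{This covers every prior on finitely many types. A state that nobody knows can be assigned to a dummy player. The condition is a version of the one in Milgrom and Weber (1985).} Flow payoffs $u_i(\theta,a)$ are continuous. Player $i$ sees her type and a private signal with continuous drift $b_i(\theta,a_{-i})\in\R^d$. The noise is independent across players. Payoffs and drifts are extended multilinearly to mixed actions.

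The \emph{frequent-action game} $\Gamma_n$ has $2^n$ periods of length $\Delta_n=T2^{-n}$. Actions are fixed within a period. At its end, player $i$ privately observes a draw from $\mathcal N(b_i(\theta,a_{-i})\Delta_n,\Delta_nI)$. Players use behavior strategies.

\paragraph{Time-sharing.} In the game $\Gamma_\infty$, each instant is divided into tasks $x\in[0,1]$. Write $s=(t,x)\in S=[0,T]\times[0,1]$. Each player chooses a mixed action for each task and observes her signal task by task. Total precision per unit of time is unchanged.

Formally, a \emph{basis} for player $i$ is a filtered probability space $(\Omega_i,(\F^i_t),Q_i)$ with two objects on it. One is an $\F^i_0$-measurable type $\theta_i\sim\pi_i$. The other is an adapted $\R^d$-valued white noise $Y^i$ on $S$ whose increments after $t$ are independent of $\F^i_t$. A \emph{strategy} is a basis together with a progressive process $\alpha^i:S\times\Omega_i\to\Delta(A_i)$. This is the notion of behavior strategy in Fleming and Pardoux (1982): the player may randomize, but cannot foresee her signals. Under $\bigotimes_iQ_i$, put
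\begin{gather*}
\Lambda_t=\exp\sum_j\int_{[0,t]\times[0,1]}\Big(b_j(\theta,\alpha^{-j}_s)\cdot Y^j(ds)-\tfrac12|b_j(\theta,\alpha^{-j}_s)|^2ds\Big),\\
J_i(\alpha)=\E\Big[f(\theta)\Lambda_T\int_Se^{-r_it}u_i(\theta,\alpha_s)\,ds\Big].
\end{gather*}
A profile is a Nash equilibrium if no player gains from any other strategy, on any basis.

Call a strategy \emph{plain} if it does not depend on $x$. Plain strategies give the ordinary continuous-time game with mixed actions. By Girsanov's theorem, strategies of $\Gamma_n$ can be viewed as plain strategies with the same payoffs.

\begin{theorem}[Existence]\label{thm:exist}
For all primitives as above, $\Gamma_\infty$ has a Nash equilibrium. Moreover, each $\Gamma_n$ has a Nash equilibrium, and every sequence of such equilibria has a subsequence whose payoffs converge to those of a Nash equilibrium of $\Gamma_\infty$.
\end{theorem}

The idea is as follows. As $n$ grows, a strategy may oscillate over time in more and more complicated ways. Some of these patterns occur with appreciable probability, so opponents can look for them. To any given accuracy there are boundedly many such patterns, uniformly in $n$, and in the limit they become sets of tasks. The remaining oscillation is spread over so many patterns that no opponent can decode it, and it acts like independent mixing. The first kind of oscillation does occur in equilibrium.

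\begin{proposition}[Time-sharing in the limit]\label{prop:share}
There is a common-interest game with finitely many types and actions in which equilibrium payoffs of $\Gamma_n$ converge to a value that no plain profile attains.
\end{proposition}

Where both theorems apply, time-sharing disappears.

\begin{corollary}\label{cor}
Suppose also that each $A_i$ is a convex subset of a Euclidean space, the drifts are affine in $a$, Assumption~\ref{ass} holds, and $\beta^2\tau\le\kappa$. Then every equilibrium of $\Gamma_\infty$ coincides almost everywhere with the pure, plain equilibrium $a^*$ of Theorem~\ref{thm:unique}. The payoffs of every sequence of equilibria of $\Gamma_n$ converge to those of $a^*$.
\end{corollary}

\section{Conclusion}

An infinite hierarchy of beliefs is no obstacle to equilibrium analysis under private monitoring. When little is revealed within the players' effective horizon, behavior is determined uniquely, whatever the information structure. When more is revealed, uniqueness can fail, but equilibria with time-sharing still exist.

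Three questions are left open. We do not know whether a plain equilibrium always exists in the setting of Theorem~\ref{thm:exist}; Proposition~\ref{prop:share} shows only that plain strategies miss some limits. That theorem also does not cover a public signal alongside the private ones. Finally, our uniqueness proof uses bounded stakes, so it does not decide whether unbounded Gaussian models have nonlinear equilibria.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs for Section \ref{sec:unique}}

\paragraph{Preliminary results.} Let $I_j=[j,j+1]\cap[0,T]$, with right endpoint $t_j$. We define $P^p$ and $Z^p$ as in Section~\ref{sec:model} for every $A$-valued $(\F_t)$-progressive process $p$, whether or not it is a profile. We often drop the index $i$.

Fix a forward-looking player and a profile $a$. Then $|V|\le K$ and $r|V|\le K$. The process $V-\int(rV-u(a))dt$ is a $P^a$-martingale, bounded on compact intervals. Its Kunita--Watanabe decomposition is $V_0+\int\zeta\cdot dZ^a+M^\perp$, with $[M^\perp,Y]=0$. This orthogonality makes $M^\perp$ a local martingale under every $P^p$. Hence, under $P^p$,
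\begin{equation}\label{eq:V}
dV=\big(rV-u(a)+\zeta\cdot B(p-a)\big)dt+\zeta\cdot dZ^p+dM^\perp .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $w=1+|\zeta^{i,a}|+|\zeta^{i,a'}|$ for two profiles $a,a'$. For every $p$, every $j$, and every square-integrable $P^p$-martingale $m$,
\[
\E^p\int_{I_j}w_t^2m_t^2\,dt\le C\,\E^p[m_{t_j}^2].
\]
The martingale terms in \eqref{eq:V} are square integrable on bounded intervals.
\end{lemma}

\begin{proof}
Let $\sigma$ be a stopping time in $I_j$. Apply It\^o's formula to $V^2$ on $[\sigma,t_j]$, with localization. We have $|2V(rV-u)|\le4K^2$ and $|2V\zeta\cdot B(p-a)|\le2K^2|\zeta|\le\frac12|\zeta|^2+2K^4$. Therefore
\[
\E^p\big[[V]_{t_j}-[V]_\sigma\,\big|\,\F_\sigma\big]\le C+\tfrac12\E^p\Big[\int_\sigma^{t_j}|\zeta|^2dt\,\Big|\,\F_\sigma\Big].
\]
Since $d[V]\ge|\zeta|^2dt$, both sides are bounded by a constant, uniformly in the localization. This proves the last claim and gives $\E^p[\int_\sigma^{t_j}w^2dt\mid\F_\sigma]\le C$. (For a myopic player, $w=1$.)

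Take $\sigma$ to be the first time in $I_j$ at which $m^2>\lambda$, or $t_j$ if there is none. Then
\[
\E^p\int_{I_j}w^2\mathbf 1\{m^2>\lambda\}\,dt\le C\,P^p\big(\textstyle\sup_{I_j}m^2>\lambda\big).
\]
Integrate over $\lambda>0$ and use Doob's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
Let $r_i<\infty$ and let $a'$ be another profile. Use \eqref{eq:V} with $p=a'$ to expand $e^{-rt}V_t$. Since $P^a$ and $P^{a'}$ agree on $\F_0$,
\begin{equation}\label{eq:diff}
J_i(a')-J_i(a)=\E^{a'}\int_0^Te^{-rt}\big[u_i(t,a'_t)-u_i(t,a_t)+\zeta^{i,a}_t\cdot B_t(a'_t-a_t)\big]dt .
\end{equation}
Take $a'=(a_i+\eta\mathbf 1_I(h-a_i),a_{-i})$ for a bounded Borel set $I$ of dates. Divide by $\eta$ and let $\eta\downarrow0$. The difference quotients of $u_i$ converge boundedly, $\zeta$ is square integrable on $I$, and $L^{a'}_t/L^a_t\to1$ in $L^2(P^a)$ uniformly on $I$. So $\int_Ie^{-rt}\E^a[G^{i,a}_t\cdot(h_t-a_{it})]dt\le0$. As $I$ is arbitrary, \eqref{eq:foc} follows. For a myopic player, differentiate her equilibrium condition in the same way.
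\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Put $\delta=a-a'$. Because the drift is affine, $\frac12(L^a+L^{a'})=L^p$ for $p=\frac{1+\ell}2a+\frac{1-\ell}2a'$. So the mixture is $P^p$, and Lemma~\ref{lem:energy} applies to it.

(i) We have $1+\ell=L^a/L^p$ and $a-p=\frac{1-\ell}2\delta$. Hence $\ell_0=0$ and
\[
d\ell=\tfrac12(1-\ell^2)B\delta\cdot dZ^p,\qquad\text{so}\qquad\bar\E[\ell_t^2]\le\eps^2\,\bar\E\int_0^t|\delta_s|^2ds .
\]
Lemma~\ref{lem:energy} with $m=\ell$ gives
\[
\|\ell w\|^2\le C\eps^2\sum_je^{-j}\,\bar\E\int_0^{t_j}|\delta_s|^2ds\le C\eps^2\|\delta\|^2 .
\]

(ii) We may assume $r<\infty$. Let $U=V^{i,a}-V^{i,a'}$ and $z=\zeta^{i,a}-\zeta^{i,a'}$. By \eqref{eq:V},
\[
dU=(rU-\phi)\,dt+z\cdot dZ^p+d(\text{orthogonal martingale}),\qquad|\phi|\le Cw|\delta| ,
\]
because $|p-a|$ and $|p-a'|$ are at most $|\delta|$. Let $F_j=\int_{I_j}w|\delta|\,dt$, which is square integrable, and let $m_t=\bar\E[F_j\mid\F_t]$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:energy},
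\[
\bar\E[F_j^2]=\bar\E\int_{I_j}m\,w\,|\delta|\,dt\le C\big(\bar\E[F_j^2]\big)^{1/2}\Big(\bar\E\int_{I_j}|\delta|^2dt\Big)^{1/2}.
\]
Thus $\sum_je^{-j}\bar\E[F_j^2]\le C\|\delta\|^2$.

Next, $U_t=\bar\E[\int_t^Te^{-r(s-t)}\phi_s\,ds\mid\F_t]$, and either $r\ge1$ or $T\le1$. So for $t\in I_j$ we have $|U_t|\le C\sum_{l\ge j}e^{j-l}\bar\E[F_l\mid\F_t]$. Put $U_j^*=\sup_{I_j}|U|$. Doob's inequality yields
\[
\big(e^{-j}\bar\E[U_j^{*2}]\big)^{1/2}\le C\sum_{l\ge j}e^{-(l-j)/2}\big(e^{-l}\bar\E[F_l^2]\big)^{1/2}.
\]
By Young's convolution inequality, $\sum_je^{-j}\bar\E[U_j^{*2}]\le C\|\delta\|^2$. Finally, apply It\^o's formula to $U^2$ on $I_j$ and discard the nonnegative term $2rU^2$:
\[
\bar\E\int_{I_j}|z|^2dt\le\bar\E[U_j^{*2}]+C\,\bar\E[U^*_jF_j].
\]
Multiply by $e^{-j}$ and sum.

(iii) By \eqref{eq:mix} and part (i), $\|\delta\|_a^2\ge\|\delta\|^2-K\|\ell\|\,\|\delta\|\ge(1-C\eps)\|\delta\|^2$. The same holds for $a'$.
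\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

\textbf{Step 1:} \emph{A contraction inequality.} Let $\hat a=\Psi(a)$, $\hat a'=\Psi(a')$ and $\hat\delta=\hat a-\hat a'$. Let $H$ have components $g_i(t,\hat a)+B_i^\top\zeta^{i,a}$, and define $H'$ in the same way from $\hat a'$ and $a'$. Test \eqref{eq:psi} for $a$ with $h=\hat a'$, and for $a'$ with $h=\hat a$. By \eqref{eq:mix},
\[
\langle(1+\ell)H,\hat\delta\rangle\ge0\ge\langle(1-\ell)H',\hat\delta\rangle .
\]
Hence $\langle H-H',\hat\delta\rangle+\langle\ell(H+H'),\hat\delta\rangle\ge0$. Strong monotonicity and $|H|+|H'|\le C\sum_iw^i$ now give
\[
\|\hat\delta\|\le\sum_i\big(\eps\|\zeta^{i,a}-\zeta^{i,a'}\|+C\|\ell w^i\|\big)\le C\eps\|a-a'\| ,
\]
where the last step is Lemma~\ref{lem:stab}(i)--(ii). Always $\|\cdot\|_{a'}^2\le2\|\cdot\|^2$. So by Lemma~\ref{lem:stab}(iii) there is $C_1$ such that, for small $\eps$ and all profiles $a,a'$,
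\begin{equation}\label{eq:contr}
\|\Psi(a)-\Psi(a')\|_{a'}\le C_1\eps\min\{\|a-a'\|_a,\|a-a'\|_{a'}\}.
\end{equation}
We choose $\kappa$ small enough that $C_1\eps\le1/2$.

\medskip\noindent\textbf{Step 2:} \emph{The fixed point.} Let $a^k=\Psi^k(a)$ and $x_k=\|a^k-a^{k+1}\|_{a^k}$. Applying \eqref{eq:contr} to the pair $(a^k,a^{k+1})$ gives $x_{k+1}\le x_k/2$. The drifts are bounded, so $\E_Q[1/L^{a^k}_s]$ is bounded on compact intervals, uniformly in $k$. By the Cauchy--Schwarz inequality, for each finite $t$ the quantity $\E_Q\int_0^t|a^k_s-a^{k+1}_s|ds$ is at most a constant times $x_k$. Thus $a^k$ converges almost everywhere to a profile $a^*$, and $\|a^k-a^*\|_{a^*}\to0$ by dominated convergence.

Now \eqref{eq:contr} with $a'=a^*$ shows that $a^{k+1}\to\Psi(a^*)$, so $\Psi(a^*)=a^*$. The same inequality shows that there is no other fixed point, and it gives part (ii). By Lemma~\ref{lem:foc}, no profile other than $a^*$ can be an equilibrium.

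\medskip\noindent\textbf{Step 3:} \emph{Verification.} Write $a=a^*$, $a'=(h,a_{-i})$ and $\delta=h-a_i$. Assumption~\ref{ass}(iii) implies
\[
u_i(t,a')-u_i(t,a)\le g_i(t,a)\cdot\delta-\tfrac12|\delta|^2 .
\]
For a myopic player, this and \eqref{eq:foc} give optimality.

For a forward-looking player, measure time in units of $\min\{T,1/r_i\}$. This does not increase $\eps$ and does not affect \eqref{eq:foc}. Lemma~\ref{lem:stab}(i) and (iii) still apply to player $i$, since their proofs use no other player's discount rate. In these units $e^{-t}\le e^{-r_it}\le e^{1-t}$ on $[0,T]$. By \eqref{eq:diff}, \eqref{eq:foc} and \eqref{eq:mix},
\begin{align*}
J_i(a')-J_i(a)&\le(\E^{a'}-\E^a)\int_0^Te^{-r_it}G^{i,a}_t\cdot\delta_t\,dt-\tfrac12\|\delta\|_{a'}^2\\
&\le2e\,\|\ell G^{i,a}\|\,\|\delta\|-\tfrac14\|\delta\|^2\le\big(C\eps-\tfrac14\big)\|\delta\|^2 .
\end{align*}
This is nonpositive for small $\kappa$, which proves part (i).

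\medskip\noindent\textbf{Step 4:} \emph{Randomization.} Multiply the probability space by an independent factor and give each player any information about it. Part (i) applies to the enlarged game, so it suffices to check \eqref{eq:foc} there for $a^*$. The processes $V^{i,a^*}$ and $\zeta^{i,a^*}$ are unchanged. Integrating the new factor out of a strategy $h$ gives a strategy of the original game, and it leaves the left side of \eqref{eq:foc} unchanged. \qed

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Assumption~\ref{ass} is immediate. The profile $a=\hat a=0$ is an equilibrium with payoff $-T$.

Let the sender play $a_t=\theta v_t$ for a deterministic path $v$. The receiver's best reply is $\tanh(\beta\int_0^tv\,dY)$. The common payoff is then
\[
W(v^2)=-\int_0^Tv_t^2\,dt-\int_0^T\mathrm{mmse}\Big(\beta^2\int_0^tv_s^2ds\Big)dt .
\]
Here $\mathrm{mmse}(z)$ is the least mean squared error in estimating $\theta$ from $\sqrt z\,\theta$ plus a standard normal. It is continuous, and the best linear estimator shows that $\mathrm{mmse}(z)\le1/(1+z)$. So $W$ is weakly continuous in $v^2$ on the weakly compact set $L^2([0,T];[0,1])$. Let $v_*^2$ be a maximizer.

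The receiver's reply to $\theta v_*$ is odd in $Y$, so the two types face mirror-image problems. If either type had a profitable deviation, some strategy $\theta v$ would be profitable. Letting the receiver reoptimize would give $W(v^2)>W(v_*^2)$, which is impossible. So $\theta v_*$ and its best reply form an equilibrium. With $y=\beta^2T/2\ge3$, its payoff is at least
\[
W(1/2)\ge-T/2-T\log(1+y)/y>-T.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:exist}}

\paragraph{Preliminary results.} For a square-integrable function $q$ on a product of two measure spaces, let $\|q\|_\square$ be the norm of the operator between the two $L^2$ spaces that has kernel $q$. It is at most the $L^2$ norm of $q$.

For each player fix a sequence $(e_m)_{m\ge1}$ dense in the unit ball of $C(A_i)$, and write $\alpha(e)=\int e\,d\alpha$. For $\Delta(A_i)$-valued processes on the same $S\times\Omega_i$, adapted or not, put
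\[
\rho(\alpha,\tilde\alpha)=\sum_m2^{-m}\|\alpha(e_m)-\tilde\alpha(e_m)\|_\square .
\]
Define $\rho_2\ge\rho$ in the same way with the norm of $L^2(S\times\Omega_i)$.

The first lemma says that oscillations which are small in $\rho$ cannot be exploited, even by opponents who respond to them over time.

\begin{lemma}\label{lem:count}
Let $\alpha^i$ and $\tilde\alpha^i$ be strategies on the same basis. For every $j$,
\[
J_j(\alpha^i,\alpha^{-i})-J_j(\tilde\alpha^i,\alpha^{-i})\to0\quad\text{as}\quad\rho(\alpha^i,\tilde\alpha^i)\to0,
\]
uniformly over the bases and strategies of all players.
\end{lemma}

\begin{proof}
A uniformly small change in $fu_j$ or in the drifts changes $J_j$ uniformly little; for the drifts this is Pinsker's inequality. By the Stone--Weierstrass theorem we may therefore assume that $fu_j$, and each coordinate of $b_k$ for $k\ne i$, is a finite sum of products $\varphi(\theta_i)e_m(a_i)\psi(\theta_{-i},a_{-i})$ of continuous functions. We assume the same for $b_i$, without the factor $e_m$. In this proof, $C$ may depend on these sums and on $T$, but not on bases or strategies.

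Write $\omega$ for player $i$'s sample point and $\omega'$ for that of the others, with expectations $\E_\omega$ and $\E_{\omega'}$. We regard random variables as kernels in $(\omega,\omega')$. Let $W$ be a coordinate of $Y^k$ with $k\ne i$, and let $\xi$ be progressive and square integrable. By the stochastic Fubini theorem and the It\^o isometry in $\omega'$,
\begin{equation}\label{eq:iso}
\Big\|\int\xi_s\,W(ds)\Big\|_\square^2=\sup_{\|y\|_{L^2(Q_i)}\le1}\E_{\omega'}\int\big|\E_\omega[y(\omega)\xi_s]\big|^2ds .
\end{equation}
For a coordinate of $Y^i$ the same identity holds with $\omega$ and $\omega'$ exchanged.

Let $\Lambda,b_k$ and $\tilde\Lambda,\tilde b_k$ be the densities and drifts under the two profiles, and let $D=\Lambda-\tilde\Lambda$. Since $b_i=\tilde b_i$,
\[
D_t=\sum_k\int_{[0,t]\times[0,1]}D\,\tilde b_k\cdot dY^k+\sum_{k\ne i}\int_{[0,t]\times[0,1]}\Lambda\,(b_k-\tilde b_k)\cdot dY^k .
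\]
At each $s$, a coordinate of $\tilde b_k$ is a finite sum of products of a bounded function of $\omega$ and a bounded function of $\omega'$. By \eqref{eq:iso} and its mirror image, the first sum has squared $\square$-norm at most $C\int_0^t\|D_v\|_\square^2\,dv$.

The second sum consists of finitely many integrals of $\Lambda_t\,\varphi(\theta_i)\,q_s(\omega)\,\psi_s(\omega')$. Here $\psi_s$ is bounded, and $q=\alpha^i(e_m)-\tilde\alpha^i(e_m)$ satisfies $|q|\le2$ and $\|q\|_\square\le C\rho$, with $\rho=\rho(\alpha^i,\tilde\alpha^i)$. Divide $[0,T]$ into $M$ equal intervals. On each, replace $\Lambda_t$ by the minimum of a number $R$ and its value at the left endpoint. The fourth moments of $\Lambda$ are bounded, so the squared $L^2$ error is at most $C(M^{-1}+R^{-2})$. This also bounds the contribution of the error to \eqref{eq:iso}.

On one interval and for fixed $\omega'$, the new factor is a function $\bar\Lambda(\omega)\le R$ that does not depend on $s$. Therefore
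\[
\int\big|\E_\omega[y\,\varphi\,\bar\Lambda\,q_s]\big|^2ds\le CR^2\|q\|_\square^2 .
\]
Summing over the intervals and applying Gronwall's inequality,
\[
\|D_T\|_\square^2\le C\big(M^{-1}+R^{-2}+MR^2\rho^2\big).
\]
Since $M$ and $R$ are arbitrary, $\|D_T\|_\square\to0$ uniformly as $\rho\to0$.

The payoff difference is a finite sum of terms of the two forms
\[
\int_Se^{-r_jt}\,\E\big[D_T\,\varphi\,\alpha^i_s(e_m)\,\psi_s\big]ds\qquad\text{and}\qquad\E\Big[\tilde\Lambda_T\,\varphi\int_Se^{-r_jt}q_s(\omega)\psi_s(\omega')\,ds\Big].
\]
The first is at most $C\|D_T\|_\square$ in absolute value. In the second, for each $\omega'$ the inner integral has $L^2(Q_i)$ norm at most $C\|q\|_\square$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The second lemma is a form of the weak regularity lemma of Frieze and Kannan (1999). For a partition of the periods into cells, $\Pi$ denotes averaging over cells.

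\begin{lemma}\label{lem:reg}
Let $q$ be a process that is constant on the periods of $\Gamma_n$, with $|q|\le1$, and let $\delta>0$. There is a partition of the periods, with a number of cells bounded in terms of $\delta$ and $T$ alone, such that $\|q-\Pi q\|_\square\le2\delta$ for it and for all its refinements.
\end{lemma}

\begin{proof}
The operator $y\mapsto\E[yq_\cdot]$ has Hilbert--Schmidt norm at most $\sqrt T$. So at most $T/\delta^2$ of its singular values $\lambda_l$ exceed $\delta$. The corresponding unit singular functions $v_l\in L^2[0,T]$ are constant on periods and bounded by $1/\delta$. Partition the periods so that each $v_l$ varies by at most $\delta^3/T^2$ on each cell. For any refinement,
\[
\|q-\Pi q\|_\square\le\delta+\sum_l\lambda_l\|v_l-\Pi v_l\|_{L^2}\le\delta+\frac T{\delta^2}\cdot\sqrt T\cdot\frac{\delta^3}{T^2}\sqrt T=2\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

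\textbf{Step 1:} \emph{Equilibria of $\Gamma_n$.} Identify a behavior strategy with the law, under the reference measure, of the player's type, signals and actions. The possible laws are those in which $\theta_i\sim\pi_i$ and each signal is $\mathcal N(0,\Delta_nI)$, independently of the type, the earlier signals, and the actions up to and including its period. They form a convex, weakly compact set. Payoffs are integrals of a continuous, uniformly integrable function against the product of these laws. So they are jointly continuous, and affine in each law. A game with compact convex strategy sets in locally convex spaces, and with continuous payoffs that are quasiconcave in own strategies, has a Nash equilibrium (Glicksberg, 1952).

Now let $\alpha_n$ be any equilibrium of $\Gamma_n$, viewed as a plain profile. Each $\alpha^i_n$ is realized on a basis generated by $\theta_i$, $Y^i$ and independent randomization.

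\medskip\noindent\textbf{Step 2:} \emph{From periods to tasks.} Index the periods by strings of $n$ binary digits. Apply Lemma~\ref{lem:reg} to $\alpha_n^i(e_m)$ for all $i$ and all $m\le k$. For $k\le n/2$ we obtain partitions, increasingly fine in $k$, with averaging operators $\Pi^k_n$ and the following properties:
\begin{itemize}
\item[(a)] periods in a level-$k$ cell share their first $k$ digits and their last $k$ digits;
\item[(b)] $\rho(\alpha^i_n,\Pi^k_n\alpha^i_n)\le\eta_k$ for all $i$, where $\eta_k\to0$ does not depend on $n$;
\item[(c)] the number of level-$k$ cells is bounded independently of $n$.
\end{itemize}
By (c), we can label the cells with the nodes of a fixed, finitely branching tree, allowing empty cells. We do this so that a label determines the digits in (a). Let $c_n\subset[0,T]$ be the cell with label $c$. It lies in a dyadic interval $I(c)$ of length $T2^{-k}$, where $k$ is the level of $c$.

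Pass to a subsequence along which every length $|c_n|$ converges. The limits define a measure of mass $T$ on the infinite branches of the tree. The first digits of a branch define a date $t$, distributed according to Lebesgue measure. The last digits define an infinite sequence of fair coins independent of $t$. So the conditional law of the branch given $t$ is atomless for almost every $t$.

Embed the branches in $[0,1]$, and let $x$ be the conditional distribution function given $t$, evaluated at the branch. Up to null sets, $(t,x)$ identifies the space of branches with $S$ under Lebesgue measure. Each label $c$ thus becomes a subset of $I(c)\times[0,1]$ of measure $\lim|c_n|$, and these cells generate the Borel sets of $S$ up to null sets. Let $\Pi^k$ denote averaging over the level-$k$ cells of $S$.

\medskip\noindent\textbf{Step 3:} \emph{The limit strategies.} Fix $i$. Consider the family $\xi^i_n$ consisting of $\theta_i$ and, for each label $c$, the signal $Y^i(c_n\times[0,1])$ and the average of $\alpha^i_n$ over $c_n$. (Undefined entries are set arbitrarily.) These families are tight in the product topology. Pass to a subsequence along which they converge in law for every $i$. Let $Q_i$ be the limit law, with coordinates $\theta_i$, $Y^i(c)$ and $\bar\alpha^i(c)\in\Delta(A_i)$.

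The $Y^i(c)$ are centered Gaussian with covariances $|c\cap c'|I$, so they extend to a white noise on $S$. The $\bar\alpha^i(c)$ are consistent averages along the tree. By martingale convergence on $S$, they are the cell averages of a measurable process $\alpha^i:S\times\Omega_i\to\Delta(A_i)$, and $\rho_2(\Pi^k\alpha^i,\alpha^i)\to0$.

Let $\G_t$ be generated by $\theta_i$ and by the coordinates of the cells with $I(c)\subset[0,t]$. For dyadic $t$, it is independent of the noise on later cells, because this holds before the limit. By $L^2$ continuity of the noise, the completion of $(\G_{t+})$ makes $(\Omega_i,Q_i)$ a basis. Since $\Pi^k\alpha^i_s$ is $\G_{t+T2^{-k}}$-measurable, $\alpha^i_s$ is measurable for the completed $\G_{t+}$ for almost every $s=(t,x)$.

We use the following approximation fact twice.
\begin{itemize}
\item[$(*)$] Let $(\G_t)$ be any filtration. Let $\gamma$ be a measurable $\Delta(A_i)$-valued process such that $\gamma_s$ is measurable for the completed $\G_{t+}$ for almost every $s$. Then $\gamma$ is a $\rho_2$-limit of step processes, each constant on the cells $c$ of some level, with a $\G_{\min I(c)}$-measurable value on $c$.
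\end{itemize}
To prove it, note that $\E[\Pi^k\gamma_s\mid\G_{t+}]$ is at least as close to $\gamma$ in $\rho_2$ as $\Pi^k\gamma$ is. For a fixed bounded random variable $\nu$, the $L^2$ norm of $\E[\nu\mid\G_t]$ is monotone in $t$. Hence $\E[\nu\mid\G_{t-}]=\E[\nu\mid\G_{t+}]$ for all but countably many $t$. Let $\lfloor t\rfloor_l$ round $t$ down to a multiple of $T2^{-l}$. Then $\E[\Pi^k\gamma_s\mid\G_{\lfloor t\rfloor_l}]$ converges in $\rho_2$ to $\E[\Pi^k\gamma_s\mid\G_{t+}]$ as $l\to\infty$. For $l\ge k$ it is a step process of the required kind, which proves $(*)$.

In particular, $\alpha^i$ has a progressive version, so it is a strategy.

\medskip\noindent\textbf{Step 4:} \emph{Convergence of payoffs.} Call a step process \emph{elementary} if its value on each cell $c$ is a continuous function of $\theta_i$ and of finitely many coordinates of cells whose dyadic intervals precede $I(c)$. Measurable maps into the compact convex set $\Delta(A_i)$ can be approximated in probability by continuous maps of finitely many coordinates. So by $(*)$, each $\alpha^i$ is a $\rho_2$-limit of elementary strategies.

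An elementary strategy $\tilde\alpha^i$ has a \emph{copy} $\tilde\alpha_n^i$ for large $n$. On $c_n$, the copy applies the same function to $\xi^i_n$. It is a plain strategy on the basis of $\alpha^i_n$. For elementary profiles,
\begin{equation}\label{eq:copy}
J_j(\tilde\alpha_n)\to J_j(\tilde\alpha)\quad\text{for all }j .
\end{equation}
Indeed, the integrand defining $J_j$ is a continuous function of finitely many coordinates of the independent families $\xi^i_n$, of the lengths $|c_n|$, and of the numbers $\int_{c_n}e^{-r_jt}dt$. These all converge to their counterparts on $S$, and $\Lambda_T$ is bounded in $L^2$.

By (b), $\rho(\alpha^i_n,\tilde\alpha^i_n)\le\eta_k+\rho_2(\Pi^k_n\alpha_n^i,\tilde\alpha^i_n)$. The last term converges to $\rho_2(\Pi^k\alpha^i,\tilde\alpha^i)$, by convergence in law. Letting $k\to\infty$,
\begin{equation}\label{eq:close}
\limsup_n\rho(\alpha^i_n,\tilde\alpha_n^i)\le\rho_2(\alpha^i,\tilde\alpha^i).
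\end{equation}
Apply Lemma~\ref{lem:count} one player at a time, both to $(\alpha_n,\tilde\alpha_n)$ and to $(\alpha,\tilde\alpha)$. With \eqref{eq:copy} and \eqref{eq:close}, and $\tilde\alpha$ arbitrarily close to $\alpha$, this gives $J_j(\alpha_n)\to J_j(\alpha)$.

\medskip\noindent\textbf{Step 5:} \emph{No profitable deviation.} Let $\gamma$ be a strategy of player $i$ on any basis, and fix $\delta>0$. By Lemma~\ref{lem:count} and \eqref{eq:close}, we can choose an elementary $\tilde\alpha^{-i}$ with the following property. Whatever strategy $i$ uses, her payoff changes by at most $\delta$ when $\alpha^{-i}$ is replaced by $\tilde\alpha^{-i}$, and also, for large $n$, when $\alpha_n^{-i}$ is replaced by $\tilde\alpha_n^{-i}$.

By $(*)$ and Lemma~\ref{lem:count}, at a further cost of $\delta$ we may replace $\gamma$ by a step process. Take its level $l$ at least as fine as all cells used by $\tilde\alpha^{-i}$. The payoff against $\tilde\alpha^{-i}$ then depends only on the joint law of $\theta_i$, the signals $Y^i(c)$ and the values $\gamma(c)$, over level-$l$ cells.

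This is the law of a behavior strategy in a game with $2^l$ stages, since the noise in each stage is independent of the type, the earlier noise and all values chosen so far. It can therefore be generated by measurable functions of $\theta_i$, the earlier signals, and one independent uniform variable. Fix that variable at a value that gives at least the average payoff, and approximate the functions by continuous ones at a cost of $\delta$. We obtain an elementary strategy $\tilde\gamma$ that uses only types and signals, with
\[
J_i(\tilde\gamma,\tilde\alpha^{-i})\ge J_i(\gamma,\alpha^{-i})-3\delta .
\]

The copy $\tilde\gamma_n$ uses only information available in $\Gamma_n$. Let $\hat\gamma_n$ be the strategy of $\Gamma_n$ that draws an action from $\tilde\gamma_n$ independently in each period. Under the reference measure, the differences $\hat\gamma_n(e_m)-\tilde\gamma_n(e_m)$ are bounded by $2$ and orthogonal across periods. Hence $\rho(\hat\gamma_n,\tilde\gamma_n)\le2\sqrt{\Delta_n}$. Using \eqref{eq:copy}, Lemma~\ref{lem:count}, and the fact that $\alpha_n$ is an equilibrium,
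\[
J_i(\gamma,\alpha^{-i})-4\delta\le\limsup_nJ_i(\hat\gamma_n,\alpha_n^{-i})\le\lim_nJ_i(\alpha_n)=J_i(\alpha).
\]
Since $\delta$ is arbitrary, $\alpha$ is a Nash equilibrium. \qed

\subsection{Remaining Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:share}]
A dummy player holds two independent fair signs $\vartheta_1,\vartheta_2$. A manager, who has no information, chooses which of two workers to assist. Worker $j$'s signal has drift $\vartheta_j$ when he is assisted and drift $0$ otherwise. Each worker guesses his sign. The common, undiscounted flow payoff is the number of correct guesses.

Let $p_j(s)$ be the manager's weight on worker $j$, and put $z_{jt}=\int_{[0,t]\times[0,1]}p_j^2\,ds$. Then $z_{1t}+z_{2t}\le t$. Even if he knew the manager's randomization, worker $j$ would be right at time $t$ with probability at most $\Phi(\sqrt{z_{jt}})$, where $\Phi$ is the standard normal distribution function. This is increasing and strictly concave in $z_{jt}$. So every profile yields at most
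\[
W^*=2\int_0^T\Phi\big(\sqrt{t/2}\big)\,dt ,
\]
and equality requires $z_{1t}=z_{2t}=t/2$ for all $t$, almost surely. For a plain strategy this means $p_1^2=p_2^2=1/2$ almost everywhere, which contradicts $p_1+p_2=1$.

In $\Gamma_n$, a profile that maximizes the common payoff exists by the compactness in Step 1, and it is an equilibrium. Its payoff is at most $W^*$. It is at least the payoff from assisting the workers in alternate periods, with optimal guesses, and that payoff tends to $W^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\alpha$ be an equilibrium of $\Gamma_\infty$. Replacing $\alpha^i$ by its mean leaves all drifts unchanged. By strict concavity it raises $i$'s payoff unless $\alpha^i$ is almost everywhere a point mass. So $\alpha^i$ is an adapted process with values in $L^2([0,1];A_i)$.

Consider the game of Section~\ref{sec:model} on the product of the bases, with reference measure $f\cdot\bigotimes_iQ_i$ and these action sets. Its signals are the white noises expanded in an orthonormal basis of $L^2([0,1];\R^d)$. It satisfies Assumption~\ref{ass} with the same $K$ and $\beta$, and $\alpha$ is an equilibrium of it. By Theorem~\ref{thm:unique}, it suffices to show that $a^*$ satisfies \eqref{eq:foc} in this game. Here $a_i^*$ is read as a function of $\theta_i$ and of the aggregate signal $\bar Y^i_t=Y^i([0,t]\times[0,1])$.

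Under $a^*$, the density and the continuation values are the same functions of $(\theta,\bar Y)$ as in the plain game. So $G^{i,a^*}$ is unchanged and does not depend on $x$. Given a strategy $h$ of player $i$, average it over $x$ and take its conditional expectation, under the reference measure, given $\theta$ and the history of $\bar Y$. This leaves the left side of \eqref{eq:foc} unchanged. Because the bases are independent, the result depends only on $\theta_i$ and the history of $\bar Y^i$. It is therefore a strategy of the plain game, for which \eqref{eq:foc} holds.

The last claim follows from Theorem~\ref{thm:exist}, whose proof applies to every subsequence.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Babichenko, S. (2026): ``Forecasting and Manipulating the Forecasts of Others,'' arXiv:2603.12140.

Bonatti, A., G. Cisternas, and J. Toikka (2017): ``Dynamic Oligopoly with Incomplete Information,'' \emph{Review of Economic Studies}, 84, 503--546.

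Browder, F. E. (1965): ``Nonlinear Monotone Operators and Convex Sets in Banach Spaces,'' \emph{Bulletin of the AMS}, 71, 780--785.

Charalambous, C. D., and N. U. Ahmed (2013): ``Dynamic Team Theory of Stochastic Differential Decision Systems with Decentralized Noisy Information Structures via Girsanov's Measure Transformation,'' arXiv:1309.1913.

Cisternas, G., and A. Kolb (2020): ``Signaling with Private Monitoring,'' arXiv:2007.15514. Revised version in \emph{Review of Economic Studies}, 92 (2025), 909--953.

Delbaen, F., and S. Tang (2010): ``Harmonic Analysis of Stochastic Equations and Backward Stochastic Differential Equations,'' \emph{Probability Theory and Related Fields}, 146, 291--336.

El Karoui, N., and S. M\'el\'eard (1990): ``Martingale Measures and Stochastic Calculus,'' \emph{Probability Theory and Related Fields}, 84, 83--101.

Fleming, W. H., and E. Pardoux (1982): ``Optimal Control for Partially Observed Diffusions,'' \emph{SIAM Journal on Control and Optimization}, 20, 261--285.

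Foster, F. D., and S. Viswanathan (1996): ``Strategic Trading When Agents Forecast the Forecasts of Others,'' \emph{Journal of Finance}, 51, 1437--1478.

Frieze, A., and R. Kannan (1999): ``Quick Approximation to Matrices and Applications,'' \emph{Combinatorica}, 19, 175--220.

Glicksberg, I. L. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the AMS}, 3, 170--174.

Harris, C., P. Reny, and A. Robson (1995): ``The Existence of Subgame-Perfect Equilibrium in Continuous Games with Almost Perfect Information,'' \emph{Econometrica}, 63, 507--544.

Lov\'asz, L., and B. Szegedy (2007): ``Szemer\'edi's Lemma for the Analyst,'' \emph{Geometric and Functional Analysis}, 17, 252--270.

Manelli, A. M. (1996): ``Cheap Talk and Sequential Equilibria in Signaling Games,'' \emph{Econometrica}, 64, 917--942.

Milgrom, P., and R. Weber (1985): ``Distributional Strategies for Games with Incomplete Information,'' \emph{Mathematics of Operations Research}, 10, 619--632.

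Pradhan, S., and S. Y\"uksel (2023): ``Controlled Diffusions under Full, Partial and Decentralized Information: Existence of Optimal Policies and Discrete-Time Approximations,'' arXiv:2311.03254.

Rosen, J. B. (1965): ``Existence and Uniqueness of Equilibrium Points for Concave $N$-Person Games,'' \emph{Econometrica}, 33, 520--534.

Sannikov, Y. (2007): ``Games with Imperfectly Observable Actions in Continuous Time,'' \emph{Econometrica}, 75, 1285--1329.

Sugaya, T., and A. Wolitzky (2023): ``Monitoring versus Discounting in Repeated Games,'' \emph{Econometrica}, 91, 1727--1761.

Tevzadze, R. (2008): ``Solvability of Backward Stochastic Differential Equations with Quadratic Growth,'' \emph{Stochastic Processes and their Applications}, 118, 503--515.

Townsend, R. M. (1983): ``Forecasting the Forecasts of Others,'' \emph{Journal of Political Economy}, 91, 546--588.

Ui, T. (2016): ``Bayesian Nash Equilibrium and Variational Inequalities,'' \emph{Journal of Mathematical Economics}, 63, 139--146.

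Witsenhausen, H. S. (1988): ``Equivalent Stochastic Control Problems,'' \emph{Mathematics of Control, Signals, and Systems}, 1, 3--11.

\endgroup
\end{document}
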